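\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Product-free sets in approximate subgroups of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract:} A subset of a group is `product-free' if it contains no solution to $xy=z$. Let $G$ be any group in which every non-trivial finite subgroup has a non-trivial complex representation of dimension at most $d$. We prove that every finite non-empty $X\subseteq G$ other than $\{1\}$ has a product-free subset of density at least $d^{-2}(2k)^{-C}$, where $k=|X^2|/|X|$ and $C$ is an absolute constant. Stonestrom had obtained a polynomial bound for groups definable in distal structures, with an exponent depending on the group. Our result makes the exponent absolute and determines exactly which groups admit such a bound; they include all torsion-free groups.

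We also show that the dependence on $k$ cannot be removed for distal groups, which answers the first part of a question of Stonestrom.\medskip

\noindent\textbf{Notation:} A `multiplicative set' is a finite non-empty subset of a group, and $AB$, $A^{-1}$, $A^n$ denote the usual product sets. Logarithms are to base $2$. Implied constants are absolute unless a subscript indicates otherwise.}

\section{Introduction}
Erd\H{o}s \cite{erdos} showed that at least a third of any finite set of non-zero integers can be kept in a sum-free subset, and Babai and S\'os \cite{bs} asked whether finite groups likewise have product-free subsets of density bounded below. The answer is governed by the least dimension $d(H)$ of a non-trivial complex representation of the group $H$. The largest density is at most $d(H)^{-1/3}$ by a theorem of Gowers \cite{gowers}, and at least a constant times $d(H)^{-1}$ by a theorem of Nikolov and Pyber \cite{np}.

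Stonestrom \cite{stonestrom} took up the same problem for sets of small doubling. He proved that if $G$ is definable in a distal structure, then every multiplicative set $X\ne\{1\}$ in $G$ with $|X^2|\le k|X|$ has a product-free subset of density at least $\delta/k^c$. Both $\delta$ and $c$ depend on $G$, through the strong Erd\H{o}s-Hajnal theorem of Chernikov and Starchenko \cite{cs}. For $\mathrm{GL}_n(\mathbb{C})$ he gave a second proof, from the structure theorem of Breuillard, Green, and Tao \cite{bgt}, in which the exponent depends on $n$. We know of no later improvement.

We show that quasirandom finite subgroups are the only obstruction to such a bound, and that they do not affect the exponent. For any group $G$, let $D(G)$ be the supremum of $d(H)$ over its non-trivial finite subgroups $H$, with $D(G)=1$ if there are none. Theorem \ref{main} gives a product-free subset of $X$ of density at least
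$$\frac{1}{D(G)^2(2k)^C},$$
where $C$ is absolute. Distal groups have $D(G)<\infty$, so this strengthens Stonestrom's theorem in every case that it covers. Conversely, Gowers' theorem shows that no bound in terms of $k$ is possible when $D(G)=\infty$. The proof rests on a dichotomy valid in all groups (Theorem \ref{dichotomy}): $X$ has a polynomially dense subset $W$ which either satisfies $|WW^{-1}|\le|X|/2$ or is polynomially dense in a coset of a finite subgroup.

Question 3.5 of \cite{stonestrom} asks whether the density can be made independent of $k$, for all distal groups or at least for $\mathrm{GL}_n(\mathbb{C})$. In Theorem \ref{example} we give a locally nilpotent distal group in which it cannot: the best density can be $O((\log\log k)^{-1/13})$. The appendix proves a lower bound of order $1/\log 2k$ for a class of groups containing this example. We do not settle the question for $\mathrm{GL}_n(\mathbb{C})$.

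\section{Preliminaries}
\subsection{Energy and approximate groups}
For a multiplicative set $A$, let $r_A(g)=|A\cap gA|$, the number of ways to write $g=ab^{-1}$ with $a,b\in A$. For $n=2,3$ put
$$E_n(A)=\sum_g r_A(g)^n,\qquad \sigma_n(A)=\big(|A|^{2n}/E_n(A)\big)^{1/(n-1)}.$$
We write $\sigma=\sigma_2$ and $K(A)=\sigma(A)/|A|$, so that $E_2(A)=|A|^3/K(A)$ and $K(A)\ge1$. By Cauchy-Schwarz, $\sigma_3(A)\le\sigma(A)\le|AA^{-1}|$. Let $P(A,B;T)$ be the number of $(a,b)\in A\times B$ with $ab^{-1}\in T$. The following is standard.

\begin{lemma}\label{cauchy}
We have $P(A,B;T)\le|A||B||T|^{1/2}(\sigma(A)\sigma(B))^{-1/4}$. In particular, if $P(A,A;T)\ge\beta|A|^2$ then $\sigma(A)\le|T|/\beta^2$. Also $K(A)\le|A^2|/|A|$.
\end{lemma}
\begin{proof}
The equation $ab^{-1}=a'b'^{-1}$ is equivalent to $a'^{-1}a=b'^{-1}b$, so it has $\sum_g r_{A^{-1}}(g)r_{B^{-1}}(g)$ solutions with $a,a'\in A$ and $b,b'\in B$. The case $B=A$ shows that $E_2(A^{-1})=E_2(A)$. Two applications of Cauchy-Schwarz now give $P(A,B;T)^2\le|T|(E_2(A)E_2(B))^{1/2}$, which is the first claim. For the last claim take $B=A^{-1}$ and $T=A^2$.
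\end{proof}

A $k$-approximate group is a symmetric set $\Lambda\ni1$ such that $k$ translates of $\Lambda$ cover $\Lambda^2$. If it is finite, then $|\Lambda^n|\le k^{n-1}|\Lambda|$. We need three facts, and only for bounded parameters. The first is a form of the Balog-Szemer\'edi-Gowers theorem; see Section 5 of \cite{tao}.

\begin{fact}\label{bsg}
If $K(A)\le K$, then there are an $O_K(1)$-approximate group $\Lambda$ and an element $u$ such that $|\Lambda|=O_K(|A|)$ and $|A|=O_K(|A\cap u\Lambda|)$.
\end{fact}

The second is due to Croot and Sisask \cite[Theorem 1.6]{croot}, and the third to Freiman \cite{freiman}.

\begin{fact}\label{core}
If $|\Lambda^2|\le K|\Lambda|$ and $m\ge1$ is an integer, then there is a symmetric set $S\ni1$ with $S^m\subseteq\Lambda^2\Lambda^{-2}$ and $|S|\ge 2^{-O_K(m^2)}|\Lambda|$.
\end{fact}

\begin{fact}\label{threehalves}
If $S$ is a symmetric multiplicative set with $|S^2|<\frac32|S|$, then $S^2$ is a subgroup.
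\end{fact}

\subsection{Finite groups}
The next two facts are from \cite{gowers} and \cite{np} respectively. The second uses the classification of finite simple groups. Jordan's theorem could replace it, at the price of a worse dependence on $D(G)$.

\begin{fact}\label{quasi}
Every product-free subset of a non-trivial finite group $H$ has density at most $d(H)^{-1/3}$.
\end{fact}

\begin{fact}\label{index}
A finite group with an irreducible complex representation of dimension $d\ge2$ has a proper subgroup of index $O(d^2)$.
\end{fact}

\subsection{Distal structures}
Call a group `distal' if it is definable in a distal structure, in the sense of Simon \cite{simon}. Groups interpretable in distal structures are distal; see \cite{acgz} and Section 2.2 of \cite{stonestrom}. We use two further facts. The first is the case $k=1$ of Theorem 3.3 in \cite{stonestrom}.

\begin{fact}\label{distal}
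If $G$ is distal, there is $\alpha>0$ such that every non-trivial finite subgroup of $G$ has a product-free subset of density at least $\alpha$.
\end{fact}

The second holds because the structure in question is weakly o-minimal \cite{dickmann}, and weakly o-minimal theories are distal \cite{simon}.

\begin{fact}\label{rcvf}
A real closed field with a predicate for a convex valuation ring is distal.
\end{fact}

\section{Main Result}
Throughout this section, fix a group $G$ and a multiplicative set $X\subseteq G$, and let $k=|X^2|/|X|$. Put $\eps=10^{-3}$, and define the `potential' of a multiplicative set $A\subseteq G$ by
$$\Psi(A)=\sigma(A)/|A|^{\eps}=K(A)|A|^{1-\eps}=\sigma(A)^{1-\eps}K(A)^{\eps}.$$
Starting from $X$, we will decrease the potential until either it is small or we meet a subgroup. We will then convert small potential into a small quotient set. The scheme is in the spirit of the decrement argument of Gowers, Green, Manners, and Tao \cite{ggmt}, although the steps are different.

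The sets we pass through need not lie in $X$, so we keep track of how much is lost in returning to $X$. For $S\subseteq G$ let $\rho(S)=\max_{g,h\in G}|X\cap gSh|/|X|$, and define the `cost' of $A$ by
$$\kappa(A)=\max_{\varnothing\ne S\subseteq A}\frac{|S|}{\rho(S)|A|}.$$

\begin{lemma}\label{cost}
Let $A,B,T\subseteq G$ be multiplicative sets.
\begin{enumerate}
\item[(i)] $\kappa(X)=1$, $\kappa$ is translation invariant, and $\rho(A)\ge1/\kappa(A)$. In particular $|A|\ge|X|/\kappa(A)$.
\item[(ii)] If $B\subseteq A$, then $\kappa(B)\le\kappa(A)|A|/|B|$.
\item[(iii)] If every element of $T$ has at least $r>0$ representations $ab$ with $a\in A$ and $b\in B$, then $\kappa(T)\le\kappa(A)|A||B|/(r|T|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are immediate. For (iii), let $\varnothing\ne S\subseteq T$. By averaging, some $b\in B$ has $|A\cap Sb^{-1}|\ge r|S|/|B|$. Hence $\rho(S)\ge\rho(A\cap Sb^{-1})\ge r|S|/(\kappa(A)|A||B|)$.
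\end{proof}

The next lemma is a standard dependent random choice. The argument goes back to Gowers \cite{gowers98}; for higher moments compare \cite{ss} and the `sifting' of \cite{km}.

\begin{lemma}\label{sift}
Let $n\in\{2,3\}$ and $\gamma\in(0,1)$, and let $T=\{g:r_A(g)\ge\gamma|A|^2/(2\sigma_n(A))\}$, so that $|T|\le2\sigma_n(A)/\gamma$. There is $A'\subseteq A$ with
$$|A'|\ge\frac{|A|^n}{2\sigma_n(A)^{n-1}}\qquad\text{and}\qquad P(A',A';T)\ge(1-\gamma)|A'|^2.$$
In particular, there is $A'\subseteq A$ with $|A'|\ge|A|^3/(2\sigma_3(A)^2)$ and $\sigma(A')\le16\sigma_3(A)$.
\end{lemma}
\begin{proof}
For $s\in G^{n-1}$ let $A_s=\{a\in A:as_i\in A\text{ for all }i\}$, and let $m_s$ be the number of pairs $a,b\in A_s$ with $ab^{-1}\notin T$. A given pair $a,b\in A$ lies in $A_s$ for exactly $r_A(ab^{-1})^{n-1}$ tuples $s$. Hence $\sum_s|A_s|=|A|^n$, $\sum_s|A_s|^2=E_n(A)$, and $\sum_sm_s\le\gamma E_n(A)/2$. Some non-empty $A_s$ therefore satisfies
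$$|A_s|^2-\frac{m_s}{\gamma}\ge\frac{E_n(A)}{2|A|^n}|A_s|,$$
and we take $A'=A_s$. For the last claim, take $n=3$ and $\gamma=1/2$ and apply Lemma \ref{cauchy}.
\end{proof}

We now decrease the potential when $K(A)$ is large. The passage from $A\cap wA$ to $T\cap wT$ below is a counting version of an idea of Katz and Koester \cite{kk}.

\begin{lemma}\label{large}
Let $\eta=10^{-4}$. There is an absolute constant $K_0$ such that, if $K=K(A)\ge K_0$, then some multiplicative set $A'$ has $\kappa(A')\le K^3\kappa(A)$ and $\Psi(A')\le K^{-\eta}\Psi(A)$.
\end{lemma}
\begin{proof}
Write $a=|A|$, $r=r_A$, and $\sigma=\sigma(A)=Ka$. We use $\lesssim$ for inequalities up to a factor $(\log K)^{O(1)}$. Suppose the conclusion fails, so that
\begin{equation}\label{minimal}
\sigma(A')>K^{-\eta}(|A'|/a)^{\eps}\sigma\qquad\text{whenever }\kappa(A')\le K^3\kappa(A).
\end{equation}

The elements with $r(g)<a/2K$ contribute at most half of $E_2(A)$. By dyadic pigeonholing, there is $\Delta>0$ such that $T=\{g:\Delta\le r(g)<2\Delta\}$ satisfies $\Delta^2|T|\le E_2(A)\lesssim\Delta^2|T|$. Let $\beta=\Delta|T|/a^2\le1$. Then
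\begin{equation}\label{level}
P(A,A;T)\ge\beta a^2,\qquad\beta^2\sigma\le|T|\lesssim\beta^2\sigma,\qquad\kappa(T)\le\kappa(A)/\beta,
\end{equation}
the last by Lemma \ref{cost}(iii).

We first bound $\beta$ from below. Since $E_3(A)\ge\Delta^3|T|$, we have $\sigma_3(A)^2\le|T|^2/\beta^3\lesssim\beta\sigma^2$. Also $\sigma_3(A)\le\sigma$. So Lemma \ref{sift} gives $A'\subseteq A$ with $|A'|\ge a/(2K^2)$ and $\sigma(A')\lesssim\beta^{1/2}\sigma$. By \eqref{minimal}, $\beta\gtrsim K^{-4\eps-2\eta}$. Thus $\beta\ge K^{-0.005}$ if $K_0$ is large.

Next we bound $E_3(T)$ from below. By Cauchy-Schwarz, there are at least $\beta^2a^3$ triples $x,x',y\in A$ with $xy^{-1},x'y^{-1}\in T$. Setting $w=xx'^{-1}$, we have $x\in A\cap wA$ and $xy^{-1}\in T\cap wT$. Hence
$$\beta^2a^3\le\sum_wP(A\cap wA,A;T\cap wT).$$
Each term is at most $r(w)r_T(w)$. The terms with $r(w)<a/K^3$ thus total at most $a|T|^2/K^3\lesssim\beta^4a^3/K$, which is less than $\beta^2a^3/2$. For every other $w$, \eqref{minimal} applies to $A\cap wA$, and Lemma \ref{cauchy} bounds the corresponding term by
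$$a\,r(w)\,r_T(w)^{1/2}\sigma^{-1/2}K^{\eta/4}(a/r(w))^{\eps/4}.$$
Choose $w$ at random with probability $r(w)/a^2$. Then $\E[r(w)]=a/K$ and $\E[r_T(w)^3/r(w)]\le E_3(T)/a^2$. By H\"older's inequality,
\begin{align*}
\tfrac12\beta^2\sigma^{1/2}&\le K^{\eta/4}a^{\eps/4}\,\E\Big[\big(r_T(w)^3/r(w)\big)^{1/6}\,r(w)^{1/6-\eps/4}\Big]\\
&\le K^{\eta/4}a^{\eps/4}\big(E_3(T)/a^2\big)^{1/6}(a/K)^{1/6-\eps/4}=K^{(\eps+\eta)/4}\big(E_3(T)/\sigma\big)^{1/6}.
\end{align*}
So $E_3(T)\gtrsim\beta^{12}\sigma^4K^{-3(\eps+\eta)/2}$, and \eqref{level} gives
$$\sigma_3(T)\lesssim K^{3(\eps+\eta)/4}\sigma=K^{0.000825}\sigma.$$

Finally, apply Lemma \ref{sift} to $T$. We obtain $T'\subseteq T$ with $\sigma(T')\lesssim K^{0.000825}\sigma$ and $|T'|\gtrsim\beta^6K^{-0.00165}\sigma$, so that $|T'|\ge K^{0.96}a$. Moreover $\kappa(T')\le\kappa(A)|T|/(\beta|T'|)\lesssim K\kappa(A)$. Thus \eqref{minimal} applies, and gives $\sigma(T')>K^{0.96\eps-\eta}\sigma=K^{0.00086}\sigma$. This is a contradiction if $K_0$ is large.
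\end{proof}

Fix such a $K_0$, with $K_0^\eta\ge2$. Subgroups can appear only in the remaining range.

\begin{lemma}\label{small}
If $K(A)\le K_0$, then there is a multiplicative set $A'$ with $\kappa(A')=O(\kappa(A))$ and $|A'|=O(|A|)$, such that either $A'$ is a subgroup or $\Psi(A')\le\Psi(A)/2$.
\end{lemma}
\begin{proof}
Take $\Lambda$ and $u$ from Fact \ref{bsg}, and let $A_0=u^{-1}A\cap\Lambda$. Then $\kappa(A_0)=O(\kappa(A))$. Let $n_0<n$ be absolute constants, chosen below. Apply Fact \ref{core} with $m=2^n$, and for $0\le j\le n$ put
$$S_j=S^{2^{n-j}}\subseteq\Lambda^4,\qquad g_j=\log(|\Lambda^4|/|S_j|).$$
Then $S_{j+1}^2=S_j$ and $0\le g_0\le\dots\le g_n\le c4^n$, where $c$ is absolute and independent of $n$. Each $s\in S_j$ equals $a\cdot a^{-1}s$ for every $a\in A_0$, and $a^{-1}s\in\Lambda^5$. So Lemma \ref{cost}(iii) gives $\kappa(S_j)\le\kappa(A_0)|\Lambda^5|/|S_j|=O_n(\kappa(A))$.

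If some $S_j$ is a subgroup we are done. Otherwise Fact \ref{threehalves} gives $g_{j+1}-g_j\ge\log(3/2)$ for all $j<n$, and so $g_j\ge j/2$. Choose $n$ so that $5^{n-n_0}n_0/2>c4^n$. Then $g_{j+1}\le5g_j$ for some $j\in[n_0,n)$, and for this $j$,
$$\Psi(S_{j+1})\le|S_j||S_{j+1}|^{-\eps}=|\Lambda^4|^{1-\eps}2^{-g_j+\eps g_{j+1}}\le|\Lambda^4|^{1-\eps}2^{-n_0/4}.$$
Since $|\Lambda^4|=O(|A|)$ and $\Psi(A)\ge|A|^{1-\eps}$, this is at most $\Psi(A)/2$ for a suitable absolute $n_0$.
\end{proof}

To pass from energy to a quotient set, the usual Balog-Szemer\'edi-Gowers theorem is too wasteful: we can afford to exceed $\sigma(A)$ only by a factor of about $K(A)^\eps$. For abelian groups, nearly optimal estimates under an extra hypothesis on higher energies appear in \cite{ss}. We avoid such a hypothesis by showing that, if the quotient set is too large, then our set can be replaced by a larger one with almost no increase in $\sigma$. The pigeonholing is modelled on that of Sanders \cite{sanders}.

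\begin{lemma}\label{step}
Let $p\ge1$ be an integer, let $L\ge2$, and suppose $K(Z)\le L$. There are multiplicative sets $Y$ and $W$, both of cost at most $L^{O_p(1)}\kappa(Z)$, such that
$$\sigma(Y)=O_p(L^{8/p}\sigma(Z))\qquad\text{and}\qquad|WW^{-1}|\le6\sigma(Z)(|Y|/|Z|)^2.$$
\end{lemma}
\begin{proof}
Let $\gamma_p=1/10$ and $\gamma_j=(\gamma_{j+1}/4)^2$ for $0\le j<p$, and let $R=4L^2/\gamma_0$. Apply Lemma \ref{sift} to $Z$ with $n=2$ and $\gamma=\gamma_0$. This gives $T$ and $A\subseteq Z$ with
$$|A|\ge\frac{|Z|^2}{2\sigma(Z)},\qquad|T|\le\frac{2\sigma(Z)}{\gamma_0}\le R|A|,\qquad P(A,A;T)\ge(1-\gamma_0)|A|^2.$$
Call a pair of sets $B\subseteq A$, $Y\subseteq T$ `$j$-admissible' if $|B|\ge(\gamma_0/R)^j|A|$ and $P(A,B;Y)\ge(1-\gamma_j)|A||B|$. The pair $(A,T)$ is $j$-admissible for all $j$. Let $f_j$ be the least size of $Y$ in a $j$-admissible pair. Then $f_0\le R|A|$ and every $f_j$ is at least $|A|/2$, so $f_{j+1}\ge(2R)^{-1/p}f_j$ for some $j<p$. Fix this $j$, and a $j$-admissible pair $(B,Y)$ with $|Y|=f_j$.

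Choose $a,a'\in A$ and $b\in B$ uniformly and independently, and let $z=ab^{-1}$. Since $a'b^{-1}=a'a^{-1}z$, we have $a'b^{-1}\in Y\cap Tz$ except with probability at most $\gamma_j+\gamma_0\le2\gamma_j$. Conditionally on $z$, the pair $(a',b)$ is uniform on $A\times B_z$, where $B_z=\{b\in B:zb\in A\}$. Call $z$ `good' if
$$z\in Y,\qquad|B_z|\ge(\gamma_0/R)|B|,\qquad P(A,B_z;Y\cap Tz)\ge(1-\gamma_{j+1})|A||B_z|.$$
The first condition fails with probability at most $\gamma_j$. The probability that it holds and the second fails is at most $\gamma_0|Y|/(R|A|)\le\gamma_0$. By Markov's inequality, the third fails with probability at most $2\gamma_j/\gamma_{j+1}=\gamma_{j+1}/8$. So $z$ is good with probability at least $1-\gamma_{j+1}$.

It follows that $B$ and the set of good elements form a $(j+1)$-admissible pair, so there are at least $f_{j+1}$ good elements. For each good $z$, the pair $(B_z,Y\cap Tz)$ is also $(j+1)$-admissible, so $|Y\cap Tz|\ge f_{j+1}$. Hence $P(Y,Y;T)\ge f_{j+1}^2\ge(2R)^{-2/p}|Y|^2$. Lemma \ref{cauchy} gives $\sigma(Y)\le(2R)^{4/p}|T|$, as required. By the definition of $T$ and Lemma \ref{cost}(iii), $\kappa(Y)\le2\sigma(Z)\kappa(Z)/(\gamma_0|Y|)\le2R\kappa(Z)$.

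Let $W$ be the set of $b\in B$ such that $ab^{-1}\in Y$ for at least $2|A|/3$ elements $a\in A$. Then $|W|\ge|B|/2$, so $W$ has density $L^{-O_p(1)}$ in $Z$, which bounds its cost. For $b,b'\in W$, the identity $bb'^{-1}=(ab^{-1})^{-1}(ab'^{-1})$ gives at least $|A|/3$ representations of $bb'^{-1}$ as $y^{-1}y'$ with $y,y'\in Y$. Thus $|WW^{-1}|\le3|Y|^2/|A|\le6\sigma(Z)|Y|^2/|Z|^2$.
\end{proof}

\begin{corollary}\label{convert}
There is an absolute constant $C_1\ge2$ such that, for every multiplicative set $A$, some multiplicative set $W$ has $\kappa(W)\le(2K(A))^{C_1}\kappa(A)$ and $|WW^{-1}|\le C_1\Psi(A)^{1/(1-\eps)}$.
\end{corollary}
\begin{proof}
Let $p=144/\eps^2$ and $L=\max\{K(A),L_0\}$, where $L_0\ge2$ is an absolute constant so large that Lemma \ref{step} gives $\sigma(Y)\le L^{9/p}\sigma(Z)$. Put $Z_0=A$. Given $Z_i$ with $K(Z_i)\le L$, let $Z_{i+1}$ and $W_i$ be the sets $Y$ and $W$ supplied by the lemma, and stop if $|Z_{i+1}|\le L^{\eps/4}|Z_i|$. If we do not stop, then
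$$1\le K(Z_{i+1})\le L^{9/p-\eps/4}K(Z_i)\le L^{-\eps/8}K(Z_i).$$
So the construction can continue, and it stops at some $i\le8/\eps$. For this $i$ we have $\kappa(W_i)\le L^{O(1)}\kappa(A)$ and
$$|W_iW_i^{-1}|\le6L^{9i/p+\eps/2}\sigma(A)\le6L^\eps\sigma(A)\le6L_0^\eps\,\sigma(A)K(A)^{\eps/(1-\eps)}=6L_0^\eps\,\Psi(A)^{1/(1-\eps)}.\qedhere$$
\end{proof}

\begin{theorem}\label{dichotomy}
For every $t\ge1$ there is $W\subseteq X$, with $|W|\ge(2kt)^{-O(1)}|X|$, such that either $|WW^{-1}|\le|X|/t$, or $W$ lies in a left coset of a finite subgroup of size $O(k^2|X|)$.
\end{theorem}
\begin{proof}
Let $Q=C_1kt$ and $\Psi_*=(|X|/(C_1t))^{1-\eps}$. Put $A_0=X$, so that $\Psi(A_0)\le k|X|^{1-\eps}\le Q\Psi_*$. As long as $\Psi(A_i)>\Psi_*$, apply Lemma \ref{large} or Lemma \ref{small} to $A_i$. Either we obtain a subgroup $H$ with $\kappa(H)=O(\kappa(A_i))$ and $|H|=O(|A_i|)$, and we stop, or we obtain $A_{i+1}$ and $\lambda_i\in[2,2K(A_i)]$ with
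$$\Psi(A_{i+1})\le\Psi(A_i)/\lambda_i,\qquad\kappa(A_{i+1})\le\lambda_i^{C_2}\kappa(A_i),$$
where $C_2$ is absolute. The potential at least halves at each step, so the process ends.

Whenever $\Psi(A_i)>\Psi_*$ we have $\lambda_0\cdots\lambda_{i-1}\le Q$, and hence $\kappa(A_i)\le Q^{C_2}$. By Lemma \ref{cost}(i), also
$$K(A_i)=\Psi(A_i)/|A_i|^{1-\eps}\le k(|X|/|A_i|)^{1-\eps}\le Q^{O(1)}.$$
So the last step too multiplies the cost by at most $Q^{O(1)}$, and every set constructed has cost at most $Q^{O(1)}$.

Suppose we end with a set $A$ satisfying $\Psi(A)\le\Psi_*$. The same calculation gives $K(A)\le Q^{O(1)}$. By Corollary \ref{convert}, there is $V$ with $\kappa(V)\le Q^{O(1)}$ and $|VV^{-1}|\le|X|/t$. By Lemma \ref{cost}(i), some $W=X\cap gVh$ has size at least $Q^{-O(1)}|X|$. Since $WW^{-1}\subseteq gVV^{-1}g^{-1}$, this $W$ is as required.

Suppose instead that we end with a subgroup $H$. Then some $W=X\cap gHh$ has size at least $Q^{-O(1)}|X|$, and it lies in a left coset of $h^{-1}Hh$. Finally $|H|=O(|A_i|)$ and $|A_i|\le\Psi(A_i)^{1/(1-\eps)}\le k^2|X|$.
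\end{proof}

The first case of the next proof is a variant of the translation argument in \cite{stonestrom}. The second uses Erd\H{o}s' random dilation \cite{erdos}.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a group with $D(G)<\infty$, let $X\subseteq G$ be a multiplicative set other than $\{1\}$, and let $k=|X^2|/|X|$. Then $X$ has a product-free subset of size at least $|X|/(D(G)^2(2k)^C)$.
\end{theorem}
\begin{proof}
Take $W$ from Theorem \ref{dichotomy} with $t=2$. If $|W|=1$, then $|X|\le(2k)^{O(1)}$ and a non-identity singleton suffices. So assume $|W|\ge2$.

Suppose $|WW^{-1}|\le|X|/2$, and let $X_0=X\setminus WW^{-1}$. We have $\sum_g|X_0\cap gW^{-1}|=|X_0||W|$, and only $g\in X^2$ contribute. Hence $|X_0\cap gW^{-1}|\ge|W|/2k$ for some $g$. This set is product-free: if $x,xy\in gW^{-1}$, then $y\in WW^{-1}$, so $y\notin X_0$.

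Otherwise $W$ lies in a coset of a subgroup $H$ with $|H|\le(2k)^{O(1)}|W|$. Cosets other than $H$ are product-free, so we may assume $W\subseteq H$. By Fact \ref{index}, there is a chain $H=H_0>H_1>\dots>\{1\}$ in which each $H_{i+1}$ either has index $O(D(G)^2)$ in $H_i$, or is normal of prime index. (The latter can be arranged when $d(H_i)=1$.) The order at least halves at each step, so it is at most $|W|/2$ after $O(\log2k)$ steps. Thus some $W'=W\cap(H_i\setminus H_{i+1})$ has size at least $|W|/O(\log2k)$.

If the index is $O(D(G)^2)$, then a non-trivial coset of $H_{i+1}$ contains at least $|W'|/O(D(G)^2)$ elements of $W'$, and we are done. If not, let $\phi:H_i\to\mathbb{Z}/p\mathbb{Z}$ be a surjection with kernel $H_{i+1}$ and $p$ prime. The residues in $(p/3,2p/3]$ form a sum-free set $I$ of size at least $(p-1)/3$. For a uniformly random non-zero residue $u$, the product-free set $\{x\in W':u\phi(x)\in I\}$ has expected size at least $|W'|/3$.
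\end{proof}

\begin{corollary}\label{equiv}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $\alpha>0$, every non-trivial finite subgroup of $G$ has a product-free subset of density at least $\alpha$.
\item[(ii)] $D(G)<\infty$.
\item[(iii)] For some $c,\delta>0$, every multiplicative set $X\ne\{1\}$ in $G$ has a product-free subset of density at least $\delta(|X|/|X^2|)^c$.
\end{enumerate}
When they hold, one may take $c=C$ and $\delta=2^{-C}\alpha^6$. They hold for every distal group.
\end{corollary}
\begin{proof}
By Fact \ref{quasi}, (i) gives $D(G)\le\alpha^{-3}$. Theorem \ref{main} shows that (ii) implies (iii), with the stated constants, and (i) is a special case of (iii). The last claim is Fact \ref{distal}.
\end{proof}

For example, we obtain density $(2k)^{-C}$ in every torsion-free group. Since $D(\mathrm{GL}_n(\mathbb{C}))\le n$, we obtain density $n^{-2}(2k)^{-C}$ in $\mathrm{GL}_n(\mathbb{C})$.

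\section{On Stonestrom's question}
We now show that some dependence on $k$ is necessary, even for distal groups. Let $\mathcal{O}$ be the valuation ring of the field of real Puiseux series in a variable $u$, and let $\mathfrak{m}$ be its maximal ideal. Put
$$G=\ker\big(\mathrm{SL}_3(\mathcal{O}/u\mathcal{O})\to\mathrm{SL}_3(\mathcal{O}/\mathfrak{m})\big).$$
By Fact \ref{rcvf}, $G$ is distal. It is locally nilpotent, since any finitely many of its elements are congruent to $1$ modulo some $u^{1/n}$. We will construct a probability measure on $G$, spread over many scales, for which every large set contains many solutions to $xy=z$. We then sample from it, as Eberhard, Green, and Manners \cite{egm} do in the integers.

Let $1/\delta$ be a sufficiently large integer, and set
$$\tau=\delta^3,\qquad L=\delta^{-6},\qquad Q=2^{\delta^{-13}},\qquad b_j=30^jQ,\qquad M=2000\,b_{L+1}\le Q^2.$$
The ring $R=\mathbb{Z}[t]/(t^M)$ embeds in $\mathcal{O}/u\mathcal{O}$ by $t\mapsto u^{1/M}$. Give it the norm $\|\sum_{i<M}f_it^i\|=\sum|f_i|2^{-i}$, and give matrices over $R$ the maximum row sum norm. Both are submultiplicative. Let $B(r)=\{g\in\mathrm{SL}_3(R):\|g-1\|\le r\}$. For $r,s\le1/2$ we have
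$$B(r)\subseteq G,\qquad B(r)^{-1}\subseteq B(2r),\qquad B(r)B(s)\cup B(s)B(r)\subseteq B(r+2s).$$
Write $e_{pq}(f)$ for the elementary matrix with off-diagonal entry $f$ in position $(p,q)$.

Let $N=|B(1/2)|$. Then $2^{M^2/8}\le N\le2^{O(M^2)}$; for the lower bound, consider $e_{12}(\sum_{i\ge M/2}f_it^i)$ with $0\le f_i<2^{M/4}$. Our matrices lie in a real normed space of dimension $9M$, so for $r\le 1/2$ we can cover $B(1/2)$ by $(5/r)^{9M}$ sets of diameter $r/2$. If $g,h\in B(1/2)$ lie in the same one, then $g^{-1}h\in B(r)$. Hence
$$|B(r)|\ge(r/5)^{9M}N\ge N^{0.9}\qquad\text{for }2^{-M/1000}\le r\le1/2.$$

For $1\le j\le L+1$, divide $[2^{-b_j-1},2^{-b_j}]$ into $2^{b_j-2}$ intervals of length $2^{1-2b_j}$. Across one of them, $|B(r)|$ grows by a factor at most $N^{2^{2-b_j}}\le1+\tau^2/2$. Let $r_j$ be its left endpoint and put $F_j=B(r_j)$. Then $|F_j|\ge N^{0.9}$ and
\begin{equation}\label{folner}
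|F_jg\mathbin{\triangle}F_j|\le\tau^2|F_j|\qquad\text{for all }g\in B(2^{-2b_j}).
\end{equation}
For $l>j$, the sets $F_l$, $F_l^{-1}$ and $F_l^{-1}F_l$ all lie in $B(2^{-20b_j})$.

Let $\pi$ be the right regular representation on the real space $\ell^2(G)$, so $(\pi(y)v)(x)=v(xy)$. The next lemma says that each scale is quasirandom relative to the finer ones.

\begin{lemma}\label{mix}
If $c\in B(2^{-20b_j})$ and $\|v\|,\|w\|\le1$, then $\E_{y\in F_j}\langle\pi(y)(\pi(c)-1)w,v\rangle^2\le(224\tau)^2$.
\end{lemma}
\begin{proof}
Fix $v$, put $b=2b_j$, and define a seminorm by $\|w\|_*^2=\E_{y\in F_j}\langle\pi(y)w,v\rangle^2$. This quadratic form is given by a positive finite rank operator of trace at most $1$. Let $\Pi$ be the projection onto its eigenspaces with eigenvalue at least $\tau^2$, so that $\Pi$ has rank at most $\tau^{-2}$. For all $w$ and all $h\in B(2^{-b})$,
\begin{equation}\label{star}
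\|w\|_*\le\|\Pi w\|+\tau\|w\|,\qquad\|\pi(h)w\|_*\le\|w\|_*+\tau\|w\|,
\end{equation}
the second by \eqref{folner}. Let $\ell(g)=\sup_{\|w\|\le1}\|(\pi(g)-1)w\|_*$. Then $\ell(gg')\le\ell(g)+\ell(g')$ and $\ell(g^{-1})=\ell(g)$. By \eqref{star}, $\ell(hgh^{-1})\le\ell(g)+2\tau$ for $h\in B(2^{-b})$. Splitting $w$ as $\Pi w+(1-\Pi)w$ and using \eqref{star} again, we get
$$\ell(gh^{-1})=\sup_{\|w\|\le1}\|(\pi(g)-\pi(h))w\|_*\le\|\Pi(\pi(g)-\pi(h))\Pi\|+6\tau\qquad\text{for }g,h\in B(2^{-b}).$$

Let $\{p,q,s\}=\{1,2,3\}$. The $Q+1$ operators $\Pi\pi(e_{ps}(t^n))\Pi$, for $b\le n\le b+Q$, lie in the unit ball of a normed space of dimension at most $\tau^{-4}$. As $Q\ge(3/\tau)^{\tau^{-4}}$, two of them are within $\tau$ of each other. So $g=e_{ps}(t^m-t^n)$ has $\ell(g)\le7\tau$ for some $b\le m<n\le2b$.

Now let $\|f\|\le2^{-4b}$. Then $f$ is divisible by $t^{4b}$, and $1-t^{n-m}$ has an inverse of norm at most $2$. Hence $f=(t^m-t^n)f'$ with $\|f'\|\le2^{-b}$. With $h=e_{sq}(f')$ we have $e_{pq}(f)=g\cdot hg^{-1}h^{-1}$, and so $\ell(e_{pq}(f))\le16\tau$.

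It remains to write $c\in B(2^{-10b})$ as a product of $14$ such elementary matrices. Gaussian elimination writes $c$ as a product of six elementary matrices and a diagonal matrix $\mathrm{diag}(d_1,d_1^{-1},1)\,\mathrm{diag}(1,d_2,d_2^{-1})$, all within $O(2^{-10b})$ of $1$. For $d=d_1$, write $d=1+xy$ with $x=t^{5b}$ and $\|y\|=O(2^{-5b})$. Then
$$\mathrm{diag}(d,d^{-1},1)=e_{21}(-y/d)\,e_{12}(x)\,e_{21}(y)\,e_{12}(-x/d),$$
and the other diagonal factor is handled in the same way. All the off-diagonal entries used have norm at most $2^{-4b}$, so $\ell(c)\le14\cdot16\tau$.
\end{proof}

Let $\nu$ be the average of the uniform probability measures on $F_1,\dots,F_L$. By a `solution' in a set $S$ we mean a pair $x,y\in S$ with $xy\in S$.

\begin{lemma}\label{many}
If $\nu(S)\ge2\delta$, then $S$ contains at least $\delta^3N^{1.8}/2$ solutions.
\end{lemma}
\begin{proof}
The set $J=\{j\le L:|S\cap F_j|\ge\delta|F_j|\}$ has at least $\delta L=\delta^{-5}$ elements. Let $i=\min J$ and $v=|F_i|^{-1/2}1_{S\cap F_i}$. Put
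$$T_j=\E_{y\in F_j}\pi(y),\qquad v_j=T_j^*T_jv,\qquad a_j=\langle v_j,v\rangle=\|T_jv\|^2,$$
so that $\|v_j\|^2\le a_j\le1$. For $j>i$, pairing $T_jv$ with the unit vector $|F_i|^{-1/2}1_{F_i}$ and using \eqref{folner} gives $a_j\ge(\delta-\tau^2)^2$.

For $l>j$ and $y\in F_l\cup F_l^{-1}$, \eqref{folner} also gives $\|\pi(y)v_j-v_j\|\le\tau^2$. Hence $\langle v_l,v_j\rangle=\langle v,T_l^*T_lv_j\rangle\ge a_j-2\tau^2$, and so $\|v_l-v_j\|^2\le a_l-a_j+4\tau^2$. Summing,
$$\sum_{j=2}^L\|v_{j+1}-v_{j-1}\|^2\le2+4\tau^2L=6.$$
We may therefore fix $j\in J$ with $j\ge i+2$ and $\|v_{j+1}-v_{j-1}\|=O(\delta^{5/2})$. For $y\in S\cap F_j$, write
$$\langle\pi(y)v,v\rangle=\langle\pi(y)v_{j-1},v\rangle+\langle\pi(y)(v_{j+1}-v_{j-1}),v\rangle+\langle\pi(y)(v-v_{j+1}),v\rangle.$$
The first term is at least $a_{j-1}-\tau^2\ge\delta^2-O(\delta^6)$, and the second is $O(\delta^{5/2})$. The vector $v-v_{j+1}$ is an average of vectors $(1-\pi(c))v$ with $c\in F_{j+1}^{-1}F_{j+1}$. By Lemma \ref{mix} and Cauchy-Schwarz, the third term thus has average $O(\tau\delta^{-1/2})=O(\delta^{5/2})$ over $y\in S\cap F_j$.

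So $\langle\pi(y)v,v\rangle$ has average at least $\delta^2/2$ over $y\in S\cap F_j$. Since $|F_i|\langle\pi(y)v,v\rangle$ counts the $x$ with $x,xy\in S\cap F_i$, there are at least $\delta^3|F_i||F_j|/2$ solutions.
\end{proof}

Our sample will be sparse, so we need a container lemma in the sense of \cite{bms,st}. The case we require has a short proof by the method of Kleitman and Winston \cite{kw}.

\begin{lemma}\label{container}
Let $V$ be a multiplicative set of size $N\ge2$. There is a family of $2^{O(N^{3/4}\log N)}$ subsets of $V$, each containing at most $N^{7/4}$ solutions, such that every product-free $A\subseteq V$ has all but $O(N^{3/4})$ of its elements in one of them.
\end{lemma}
\begin{proof}
Order $V$, and let $s=\lceil N^{1/2}\rceil$. Given $A$, start with $S=V$ and repeat the following round. Call $y\in V$ `popular' if $x,xy\in S$ for at least $N^{3/4}$ elements $x$. If $A$ has fewer than $s$ popular elements, stop and output the set of unpopular elements of $S$; it contains at most $N^{7/4}$ solutions.

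Otherwise record $s$ popular elements $y\in A$, and form the graph on $S$ joining $x$ to $xy$ for each of them. It has at least $sN^{3/4}/2$ edges and maximum degree at most $2s$, and $A\cap S$ is independent in it. While the current $S$ has a vertex with at least $N^{1/4}/2$ neighbours in $S$, delete the first such vertex. If that vertex lies in $A$, record it and delete its neighbours too. This ends the round.

At most $N^{5/4}/4\le sN^{3/4}/4$ edges survive a round, so at least $N^{3/4}/8$ vertices are deleted in it. There are thus at most $8N^{1/4}$ full rounds. At most $2N^{3/4}$ vertices are recorded in total, and they are the only elements of $A$ ever deleted. So the output misses at most $2N^{3/4}+s$ elements of $A$. It is determined by the sequence of recorded popular elements and the set of recorded vertices, both of which have size $O(N^{3/4})$.
\end{proof}

\begin{theorem}\label{example}
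For arbitrarily large $k$, the distal group $G$ has a finite $k$-approximate subgroup $X\ne\{1\}$ in which every product-free subset has density $O((\log\log k)^{-1/13})$.
\end{theorem}
\begin{proof}
Form $Y\subseteq V=B(1/2)$ by including each $x$ independently with probability $N^{0.9}\nu(x)\le1$. Since $N^{7/4}<\delta^3N^{1.8}/2$, Lemma \ref{many} shows that each set $S$ from Lemma \ref{container} has $\nu(S)<2\delta$. By Chernoff's inequality, $|Y\cap S|\ge4\delta N^{0.9}$ has probability at most $\exp(-2\delta N^{0.9}/3)$. A union bound therefore gives a choice of $Y$ with $|Y|\ge N^{0.9}/2$ and $|Y\cap S|<4\delta N^{0.9}$ for all these $S$. Every product-free subset of $Y$ then has size at most $5\delta N^{0.9}\le10\delta|Y|$.

Let $X=Y\cup Y^{-1}\cup\{1\}$, which is a $k$-approximate group for $k=|X|$. Inversion preserves product-free sets, so those in $X$ have density at most $20\delta$. Finally $k\le2N+1$, so $\log\log k=O(\log M)=O(\delta^{-13})$.
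\end{proof}

The construction uses nilpotent subgroups of unbounded derived length, which $\mathrm{GL}_n(\mathbb{C})$ does not have. It therefore says nothing about the second part of Stonestrom's question.

\appendix
\section{A logarithmic bound}
The appendix of \cite{stonestrom} treats solvable groups, with a loss exponential in the derived length. Here we give a bound that is independent of the derived length and logarithmic in $k$. It holds when the hypothesis of Theorem \ref{main} is imposed, with unitary representations, on all finitely generated subgroups. This covers locally solvable groups and free groups, with $d=1$, and all subgroups of $\mathrm{U}(d)$. The counting of `light' scales is borrowed from the heavy path decomposition of a tree.

\begin{theorem}
Suppose every non-trivial finitely generated subgroup of a group $G$ has a non-trivial homomorphism to $\mathrm{U}(d)$. Then every multiplicative set $X\ne\{1\}$ in $G$ has a product-free subset of size at least $|X|/O_d(\log2k)$, where $k=|X^2|/|X|$.
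\end{theorem}
\begin{proof}
Let $X^\pm=X\cup X^{-1}$ and $E=(X^\pm\cup\{1\})^2$. Put $\Gamma_0=\langle E\rangle$. While $\Gamma_i$ is non-trivial, choose a non-trivial homomorphism $\pi_i:\Gamma_i\to\mathrm{U}(d)$ and let $\Gamma_{i+1}=\langle E\cap\ker\pi_i\rangle$. The sets $E\cap\Gamma_i$ strictly decrease, so this terminates.

Set $|1|=0$, and $|y|=\lambda_i\|\pi_i(y)-1\|$ for $y\in E\cap(\Gamma_i\setminus\Gamma_{i+1})$, using the operator norm. Here the $\lambda_i>0$ decrease so fast that each value at level $i$ exceeds twice every value at later levels. Then $|y^{-1}|=|y|$, and $|yy'|\le|y|+|y'|$ whenever $y,y',yy'\in E$. So $\varrho(a,b)=|a^{-1}b|$ is a metric on $X^\pm$.

For $x\in X\setminus\{1\}$ let $j(x)=\lfloor\log|x|\rfloor$. Each fibre $\{x:j(x)=j\}$ lies in a single level $i$, and splits into $O_d(1)$ parts whose images under $\lambda_i\pi_i$ have diameter less than $2^j$. These parts are product-free, since $\|\pi_i(xy)-\pi_i(x)\|=\|\pi_i(y)-1\|$. It thus suffices to find $X'\subseteq X$, of density $1/O(\log2k)$, in which $xy=z$ forces $j(x)=j(y)=j(z)$.

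Choose $r>0$ so that $X_+=\{x\in X:|x|\ge r\}$ and $X_-=\{x\in X:|x|\le r\}$ both have size at least $|X|/2$. Let $Y$ be a maximal subset of $X^\pm$ with all distances greater than $2r$. The sets $aX_-$ for $a\in Y\cap X$ are disjoint subsets of $X^2$, and the sets $aX_-^{-1}$ for $a\in Y\cap X^{-1}$ are disjoint subsets of $(X^2)^{-1}$. So $|Y|\le4k$.

Let $n(a,s)$ be the number of points of $Y$ within distance $s$ of $a\in X^\pm$. Then $1\le n(a,s)\le4k$ for $s\ge2r$. Call $a$ `light at $j$' if $n(a,2^{j+2})\ge2n(a,2^{j-2})$. We consider only integers $j$ with $2^{j+1}>r$. At most four of these have $2^{j-2}<2r$, so by telescoping each $a$ is light at no more than $4\log(4k)+4$ of them. If $2^j\le\varrho(a,b)<2^{j+1}$, then $a$ or $b$ is light at $j$. Indeed, their balls of radius $2^{j-2}$ are disjoint, and both lie within distance $2^{j+2}$ of each of $a,b$.

Let $m=8\log(4k)+8$, and select each $j$ independently with probability $1/(m+1)$. Let $X'$ consist of those $x\in X_+$ such that $j(x)$ is selected and neither $x$ nor $x^{-1}$ is light at any other selected $j$. Its expected size is at least $|X|/(2e(m+1))$. If $xy=z$ in $X'$, then
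$$\varrho(x,z)=|y|,\qquad\varrho(z^{-1},y^{-1})=|x|,\qquad\varrho(x^{-1},y)=|z|.$$
By the previous paragraph, each of $j(x),j(y),j(z)$ equals one of the other two. So all three are equal.
\end{proof}

\end{document}
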